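\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Cpx}{\mathsf{Cpx}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fo}{\mathcal{F}_{\varnothing}}

\begin{document}

\title{Flag complexes need not be Thomason cofibrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cofibrations of Thomason's model structure on small categories, and of its analogues on simplicial complexes and graphs, are specified by generators and are hard to recognize. Minichiello asked whether there is a flag simplicial complex that is not cofibrant. We show that the octahedron is one, and that almost every flag complex is another. We then turn to categories and determine exactly when the inclusion of the face poset of a finite simplicial complex into that of its cone is a cofibration. This happens if and only if the complex is flag and every complete bipartite subgraph lies in the closed neighborhood of a vertex. As an application, the tetrahedron is the only triangulated closed connected surface whose face poset is not cofibrant.
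\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Small categories, posets, simplicial complexes, and graphs all model the homotopy theory of spaces. The first of these model structures is due to Thomason \cite{Tho80} and the second to Raptis \cite{Rap10}. Building on work of Matsushita \cite{Mat17}, Minichiello \cite{Min25} constructed the analogous model structures on the category $\Cpx$ of simplicial complexes and the category $\Gr$ of reflexive graphs. In each case the cofibrations are generated by the twice subdivided boundary inclusions
\[
\Sd^2\partial\Delta^n\hookrightarrow \Sd^2\Delta^n,\qquad n\geq 0,
\]
read as maps of posets, of their order complexes, or of their comparability graphs.

This description gives little help in deciding whether a particular object is cofibrant. Cofibrant categories are posets \cite[Proposition 5.7]{Tho80}. Bruckner and Pegel \cite{BP16} show, among other things, that posets with at most five elements are cofibrant. May, Stephan, and Zakharevich show that finite one-dimensional posets are cofibrant and find a poset with six elements that is not \cite[Propositions 6.5 and 6.2]{MSZ17}. Minichiello observes that their method does not readily transfer to complexes, and leaves it as an open problem whether there is a flag complex that is not cofibrant in $\Cpx$ \cite[Remark 4.16]{Min25}.

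Our first aim is to solve this problem. Recall that a complex is \textbf{flag} if its simplices are the cliques of its underlying graph. We identify a graph with its flag complex, and regard each vertex as adjacent to itself.

\begin{thm}\label{thm:flag}
The following flag complexes are cofibrant neither in $\Cpx$ nor in $\Gr$:
\begin{enumerate}[label=(\roman*)]
\item the octahedron, and more generally the boundary of any cross-polytope of dimension at least $3$;
\item the icosahedron, and more generally any flag triangulation without induced $4$-cycles of a closed manifold of dimension at least $2$;
\item the barycentric subdivision of $\partial\Delta^3$.
\end{enumerate}
Moreover, the proportion of flag complexes on $n$ labelled vertices that are cofibrant in either category tends to $0$ as $n\to\infty$.
\end{thm}

All of these follow from one necessary condition for cofibrancy, Theorem \ref{thm:obstruction}.

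The situation in $\Cat$ is quite different. Write $\F L$ for the poset of non-empty simplices of a complex $L$, and $L*v$ for the cone on $L$ with apex $v$. The inclusion
\[
\F L\hookrightarrow \F(L*v)
\]
is always a Dwyer map, and the face poset of any finite complex is built, one vertex at a time, by pushouts of such maps. Thomason's generators are the cases $L=\Sd\partial\Delta^n$. For instance, the cone on a hexagon is a cofibration by definition. We will see that the cone on a pentagon is also a cofibration, while the cone on a square is not. Our second aim is to explain this by an exact criterion.

\begin{defn}\label{defn:centered}
Two sets of vertices $A$ and $B$ of a graph are \textbf{joined} if every vertex of $A$ is adjacent to every vertex of $B$. A graph is \textbf{centered} if, whenever $A$ and $B$ are non-empty and joined, some vertex is adjacent to all of $A\cup B$.
\end{defn}

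\begin{ex}\label{ex:centered}$\quad$
\begin{enumerate}[label=(\roman*)]
\item A graph with a \textbf{universal} vertex, one adjacent to every vertex, is centered. The $4$-cycle is not centered.
\item A graph without induced $4$-cycles is centered. Indeed, one of $A$ and $B$ must be a clique, and any vertex of that clique will do.
\item A centered graph stays centered when we add a vertex $z$ whose neighbors form a clique, since $z\in A$ forces $B$ to be a clique. It also stays centered when we add a \textbf{twin} of a vertex $w$, meaning a new vertex adjacent to exactly those old vertices that are adjacent to $w$.
\end{enumerate}
\end{ex}

\begin{thm}\label{thm:cone}
Let $L$ be a finite simplicial complex. The inclusion $\F L\hookrightarrow\F(L*v)$ is a Thomason cofibration if and only if $L$ is flag and centered.
\end{thm}

The necessity of the condition is proved by examining the last cell of a cell complex, a technique used in \cite[\S6]{MSZ17} that also underlies Theorem \ref{thm:flag}. Most of our work goes into sufficiency. The key step is Proposition \ref{prop:transport}: for diagrams indexed by a centered graph, the existence of a cone is invariant under natural transformations in both directions.

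\begin{cor}\label{cor:objects}
Let $K$ be a finite simplicial complex.
\begin{enumerate}[label=(\roman*)]
\item If $K$ is flag and has no induced $4$-cycle, then $\F K$ is Thomason cofibrant.
\item If $K$ triangulates a closed connected surface, then $\F K$ is Thomason cofibrant if and only if $K$ is not $\partial\Delta^3$.
\end{enumerate}
\end{cor}

Thus the octahedron and the icosahedron are cofibrant as face posets, though not as complexes. The octahedron shows that a face poset can be cofibrant although no vertex has a centered link. On the other hand, Proposition \ref{prop:nine} shows that coning off a flag subcomplex of a simplex can destroy cofibrancy. We do not characterize all cofibrant objects in any of these categories, and we do not know whether the face poset of every finite flag complex is cofibrant.

In \S\ref{sec:cells}, we describe the relevant pushouts explicitly. In \S\ref{sec:complexes}, we prove Theorem \ref{thm:flag}. In \S\ref{sec:saturated}, we construct cones on diagrams in contractible fibrant posets. In \S\ref{sec:categories}, we deduce Theorem \ref{thm:cone} and its consequences.

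\section{Cell attachments}\label{sec:cells}

Let $\Fo L$ be the poset of all simplices of $L$, including the empty one. We identify it with the complement of $\F L$ in $\F(L*v)$ by $\sigma\mapsto\sigma\cup\{v\}$. The subposet $\F L$ is a sieve, and deleting $v$ is right adjoint to its inclusion in the cosieve $\F(L*v)\setminus\{\{v\}\}$. So this is a Dwyer map, and the known formula for pushouts along Dwyer maps specializes as follows; see \cite[proof of Lemma 2.5]{BMO15} or \cite[\S2]{HORR}.

\begin{lem}\label{lem:pushout}
Let $f\colon\F L\to Q$ be a map of posets. The pushout in $\Cat$ of $\F L\hookrightarrow\F(L*v)$ along $f$ is the poset $Q'=Q\amalg\Fo L$ in which the two summands keep their orders and the only other relations are
\[
q<\sigma\quad\text{for } q\in Q,\ \sigma\in\F L \text{ with } q\leq f(\sigma).
\]
\end{lem}

We call the new copy of $\Fo L$ the \textbf{cell}, and its least element the \textbf{apex}. The apex is minimal in $Q'$, and everything above it lies in the cell. Any other element $q$ has a greatest element $\pi(q)$ of $Q$ below it. The monotone map $\pi$ is the identity on $Q$ and is given by $f$ on the cell.

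Let $S_n=\Sd\partial\Delta^n$. This is the graph of non-empty proper subsets of $\{0,\dots,n\}$, two of them being adjacent when they are nested. The generating cofibrations of $\Cat$ are the maps $\F S_n\hookrightarrow\F(S_n*v)$, and a \textbf{relative cell complex} is a transfinite composite of their pushouts. The elements of such a cell are chains of subsets, so
\begin{equation}\label{eq:union}\tag{$*$}
\text{a pairwise bounded set of elements of a cell has a least upper bound,}
\end{equation}
namely its union. Here and below, ``bounded'' means bounded above. If $P$ is a poset and $P\to Q$ is a relative cell complex, then transfinite induction shows that $Q$ is a poset, that $P$ is a sieve in $Q$, and that each element lying above some element of $P$ lies above a greatest one.

Now consider $\Cpx$, where the generators are the order complexes of the same maps. Put $A=\F S_n$ and attach a cell to a complex $X$ along a simplicial map $f$ from the order complex of $A$. The pushout $Y$ has as vertices those of $X$, the elements of $A$, and an apex $v$. Its simplices are
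\begin{enumerate}[label=(S\arabic*)]
\item the simplices of $X$;
\item the sets $\gamma\cup\{v\}$, where $\gamma$ is a possibly empty chain in $A$;
\item the sets $\sigma\cup\gamma$, where $\gamma$ is a chain in $A$ with least element $a$ and $\sigma$ is a possibly empty simplex of $X_a$.
\end{enumerate}
Here $X_a\subseteq X$ is the image of the order complex of $A_{\leq a}$. The flag complex of the corresponding pushout in $\Gr$ has the same description, except that $X_a$ is then the full subcomplex on the vertices $f(A_{\leq a})$. In both cases $X_a\subseteq X_b$ for $a\leq b$, and $\sigma\cup\{f(a)\}\in X_a$ whenever $\sigma\in X_a$. We use nothing else about the $X_a$.

Finally, in all three categories a cofibration between finite objects is a retract, under its domain, of a relative cell complex with finitely many cells. This follows from the small object argument, because each cell is attached along a finite object and so lies in a finite relative subcomplex.

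\section{Cofibrancy in simplicial complexes}\label{sec:complexes}

Following \cite{BM12}, a vertex $a$ of a complex is \textbf{dominated} by a vertex $b\neq a$ if $\sigma\cup\{b\}$ is a simplex for every simplex $\sigma$ containing $a$. Equivalently, the link of $a$ is a cone with apex $b$. In a flag complex, this says that every vertex adjacent to $a$ is adjacent to $b$.

\begin{thm}\label{thm:obstruction}
Let $K$ be a finite non-empty complex with no dominated vertex. Suppose that $K$ is cofibrant in $\Cpx$, or that $K$ is flag and cofibrant in $\Gr$. Then $K$ has a vertex $v$ whose link is the order complex of a poset $T$ such that:
\begin{enumerate}[label=(\alph*)]
\item every non-empty pairwise bounded subset of $T$ has a least upper bound;
\item if $a\leq b$ in $T$, then every vertex outside $T\cup\{v\}$ that is adjacent to $a$ is adjacent to $b$.
\end{enumerate}
\end{thm}

\begin{proof}
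Choose a cell complex $Y$, with as few cells as possible, that contains $K$ and admits a retraction $r\colon Y\to K$. The retraction forces $K$ to be a full subcomplex. Write $Y$ as the result of attaching a last cell to $X$, with the notation of \S\ref{sec:cells}.

We claim that the apex $v$ lies in $K$. Suppose not. List the elements of $A$ as $a_1,\dots,a_N$, with smaller elements first, and let $Y_i$ be the full subcomplex on the vertices of $X$ and $a_{i+1},\dots,a_N$. By (S3), the vertex $a_i$ is dominated by $f(a_i)$ in $Y_{i-1}$. Suppose that $s\colon K\to Y_{i-1}$ is a section of $r$. Replacing the value $a_i$ by $f(a_i)$ gives a simplicial map $s'\colon K\to Y_i$. If $a_i=s(w)$, then $\sigma\cup\{rf(a_i)\}$ is a simplex of $K$ for every simplex $\sigma$ containing $w$. As $w$ is not dominated, $rf(a_i)=w$. So $s'$ is again a section. Starting from $K\subseteq Y_0$, we find that $K$ is a retract of $Y_N=X$, contrary to minimality.

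Let $T$ be the subposet of $A$ formed by the vertices in $K$, and put $K_a=K\cap X_a$. Since $K$ is full, the link of $v$ in $K$ is the order complex of $T$, and (b) follows from $K_a\subseteq K_b$. For $a\in T$ the complex $K_a$ has a vertex, since otherwise $v$ would dominate $a$.

Let $S\subseteq T$ be non-empty and pairwise bounded. By \eqref{eq:union} it has a least upper bound $t$ in $A$. Put $c=r(t)$. As $c$ is adjacent to $v$, it lies in $T\cup\{v\}$. If $a\in T$ and $a\leq t$, then $\sigma\cup\{t\}$ is a simplex of $Y$ for each $\sigma\in K_a$, so $\sigma\cup\{c\}$ is a simplex of $K$. Taking $a\in S$ and $\sigma$ non-empty shows that $c\neq v$. Hence $c\in T$ and
\[
K_a\subseteq K_c\quad\text{for all } a\in T\text{ with }a\leq t .
\]
Also, since $r$ preserves adjacency, every element of $T$ comparable with $t$ is comparable with $c$.

Suppose that $c<a$ for some $a\in S$. An element of $T$ comparable with $a$ is either above $c$ or below $t$, so it is comparable with $c$. Together with $K_a\subseteq K_c$, this shows by (S2) and (S3) that $c$ dominates $a$, which is impossible. Thus $c$ is an upper bound of $S$.

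Let $b\in T$ be any upper bound of $S$. Then $b\geq t$, so $b$ is comparable with $c$. Suppose that $b<c$. An element of $T$ comparable with $b$ is either below $c$ or above $t$, so it is comparable with $c$. Adding $c$ to a chain containing $b$ does not change its least element, so $c$ dominates $b$. This is again impossible. Hence $c\leq b$, proving (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
The complexes in (i)--(iii) are closed manifolds. Their vertex links have the homology of spheres, so no vertex is dominated. Suppose that $v$ and $T$ are as in Theorem \ref{thm:obstruction}.

In (i), the poset $T$ has at least four elements, each incomparable with exactly one other. An element comparable with both members of an incomparable pair lies above both or below both. It follows that, of two incomparable pairs, one lies entirely below the other. So some incomparable pair $a,b$ is bounded, and has a least upper bound $c$. The element incomparable with $c$ is neither $a$ nor $b$, so it lies above both or below both. Either way it is comparable with $c$, a contradiction.

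In (ii), the link of $v$ has an edge, so there are $a<b$ in $T$. Since $v$ does not dominate $a$, some $x\notin T\cup\{v\}$ is adjacent to $a$. If some $b'>a$ were incomparable with $b$, then $v,b,x,b'$ would be an induced $4$-cycle by (b). So every element of $T$ comparable with $a$ is comparable with $b$. By (b) again, $b$ dominates $a$, a contradiction.

In (iii), each link is a $4$-cycle or a $6$-cycle. The first was excluded in the proof of (i). In the second case $T$ has three minimal elements that are pairwise bounded but have no common upper bound, contrary to (a).

Finally, choose a graph on $n$ vertices uniformly at random. The probability that some vertex is dominated is at most $n^2(3/4)^{n-2}$. Given a vertex $v$, fix $\lfloor (n-1)/5\rfloor$ disjoint sets of five other vertices. Each is an induced $5$-cycle in the link of $v$ with probability at least $2^{-15}$, independently of the others. So with probability tending to $1$, no vertex is dominated and every link contains an induced $5$-cycle. A comparability graph has no such cycle, since the order relations would have to alternate around it.
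\end{proof}

\section{Cones in saturated posets}\label{sec:saturated}

Call a poset $Q$ \textbf{saturated} if its map to the terminal category is a Thomason trivial fibration. In this section $Q$ is a fixed saturated poset and all graphs are finite.

A \textbf{diagram} on a graph $G$ is a monotone map $f\colon\F G\to Q$. A \textbf{cone} on $f$ is a monotone map $u\colon\Fo G\to Q$ with $u(\sigma)\geq f(\sigma)$ for $\sigma\neq\varnothing$. This is the same as an extension of $f$ to $\F(G*v)$. By definition, every diagram on $S_n$ has a cone. We will prove:

\begin{thm}\label{thm:saturated}
Every diagram on a centered graph has a cone.
\end{thm}

Three observations will be used without comment. Cones pull back along maps of graphs. If $w$ is a universal vertex, then $u(\sigma)=f(\sigma\cup\{w\})$ is a cone. A cone on the restriction of $f$ to an induced subgraph $H$ extends $f$ to the graph with one more vertex, whose other neighbors are the vertices of $H$.

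Write $N[D]$ for the set of vertices adjacent to every member of $D$. A graph is centered if and only if, for each non-empty $D$, the induced subgraph on $N[D]$ is empty or has a universal vertex. A graph is \textbf{co-connected} if its complement is connected.

\begin{lem}\label{lem:joins}
Let $T$ be a finite non-empty poset in which every bounded pair has a least upper bound. Then every diagram on the comparability graph of $T$ has a cone.
\end{lem}

\begin{proof}
Let $M$ be the complex of bounded subsets of $T$, contained in the full simplex $\Delta$ on $T$. Taking least upper bounds gives a monotone map $\F M\to T$, with section $a\mapsto T_{\leq a}$. So the comparability graph of $T$ is a retract of $\Sd M$, and it is enough to treat diagrams on $\Sd M$. The inclusion $\F\Sd M\to\F\Sd\Delta$ is a relative cell complex, with one cell for each simplex not in $M$. Hence the diagram extends to $\Sd\Delta$, which has a universal vertex.
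\end{proof}

For sets $Y\subseteq W$ of vertices of $G$, let $G(W,Y)$ be the induced subgraph on $W$ together with a new vertex $t_y$ for each $y\in Y$. The vertex $t_y$ is adjacent to every vertex of $G(W,Y)$ except $y$.

\begin{lem}\label{lem:sweep}
If $Y$ has at least two vertices and induces a co-connected subgraph, then every diagram $f$ on $G(Y,Y)$ has a cone.
\end{lem}

\begin{proof}
Choose a walk $y_1,\dots,y_m$ in the complement of this subgraph that traverses every edge of the complement. It visits every vertex of $Y$. For each $i$ fix an index $i'\in\{1,\dots,m\}$ with $|i-i'|=1$.

Let $T$ have elements $x_1,\dots,x_m,c_1,\dots,c_m$. Declare one element less than another when its index is strictly smaller, except that $x_i\not<x_{i+1}$. This is a partial order, and its incomparable pairs are $\{x_i,c_i\}$ and $\{x_i,x_{i+1}\}$. When bounded, they have least upper bounds $c_{i+1}$ and $c_{i+2}$ respectively. So Lemma \ref{lem:joins} applies to $T$.

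For a clique $\sigma$ of $G(Y,Y)$ and a chain $\gamma$ of $T$, put
\begin{align*}
\lambda(\sigma)&=\{x_i: y_i\in\sigma\}\cup\{c_i: t_{y_i}\in\sigma\},\\
\varphi(\gamma)&=\{y\in Y: x_i\in\gamma\text{ whenever }y_i=y\}\cup\{t_{y_i}:c_i\in\gamma\}\cup\{t_{y_{i'}}:x_i\in\gamma\}.
\end{align*}
The set $\lambda(\sigma)$ is a chain because $y_i$ is adjacent to neither $y_{i+1}$ nor $t_{y_i}$. The set $\varphi(\gamma)$ is a clique. Indeed, two non-adjacent vertices of $Y$ occur consecutively in the walk, so they cannot both belong to it. If it contained both $y$ and $t_y$, then $\gamma$ would contain some $\{x_i,c_i\}$ or $\{x_i,x_{i'}\}$.

Both maps are monotone and preserve non-emptiness, and $\varphi\lambda(\sigma)\supseteq\sigma$. If $u$ is a cone on $f\varphi$, then $u\lambda$ is a cone on $f$.
\end{proof}

\begin{lem}\label{lem:dominated}
Let $y$ be a dominated vertex of a centered graph $G$. A diagram on $G$ has a cone if its restriction to $G\setminus\{y\}$ does.
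\end{lem}

\begin{proof}
Call $(W,Y)$ admissible if $y\in Y\subseteq W$, the subgraph on $Y$ is co-connected, and $N[Y]\subseteq W$. We show by induction on $|W\setminus Y|$ that every diagram on $G(W,Y)$ then has a cone. This suffices, since the hypothesis extends the given diagram to $G(V,\{y\})$, where $V$ is the vertex set of $G$.

Suppose that some $w\in W\setminus Y$ is not in $N[Y]$. Then $(W\setminus\{w\},Y)$ and $(W,Y\cup\{w\})$ are admissible, and the inductive hypothesis applies to both. A cone over $G(W\setminus\{w\},Y)$ extends our diagram to $G(W,Y\cup\{w\})$, the new vertex being $t_w$. The extended diagram has a cone, which we restrict to $G(W,Y)$.

Otherwise $W=Y\cup N[Y]$. If $Y=\{y\}$, then a vertex dominating $y$ is universal in $G(W,Y)$. If $|Y|\geq2$, then $N[Y]$ is disjoint from $Y$ by co-connectedness. When $N[Y]$ is non-empty, it has a universal vertex because $G$ is centered, and this vertex is universal in $G(W,Y)$. When $N[Y]$ is empty, Lemma \ref{lem:sweep} applies.
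\end{proof}

\begin{prop}\label{prop:transport}
Let $f\leq g$ be diagrams on a centered graph $G$. Then $f$ has a cone if and only if $g$ does. In particular, a diagram connected to a constant diagram by a zigzag of inequalities has a cone.
\end{prop}

\begin{proof}
A cone on $g$ is a cone on $f$. For the converse, add a twin $w'$ of each vertex $w$ of $G$, one at a time. Each graph along the way is centered by Example \ref{ex:centered}, and the newest vertex $w'$ is dominated by $w$. For a clique $\sigma$ of the final graph, let $\bar\sigma$ be the clique of $G$ obtained by erasing primes. Put $h(\sigma)=f(\bar\sigma)$ if $\sigma$ has no primed vertex, and $h(\sigma)=g(\bar\sigma)$ otherwise. This is a diagram extending $f$. If $f$ has a cone, then so does $h$, by repeated use of Lemma \ref{lem:dominated}. The restriction of $h$ to the primed copy of $G$ is $g$.
\end{proof}

We next interpolate between $S_n$ and an arbitrary graph. Let $H$ be a graph with vertex set $V$. For $E,E'\subseteq V$, write $E\perp E'$ if they are disjoint and joined in $H$. Let $\Gamma(H)$ be the graph whose vertices are the non-empty proper subsets of $V$, with $E$ adjacent to $E'$ when
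\[
E\subseteq E',\qquad E'\subseteq E,\qquad\text{or}\qquad E\perp E'.
\]
This is the compatibility rule for tubes in the complement of $H$ from \cite{CD06}, applied to all subsets instead of the connected ones. If $H$ has $n+1$ vertices and no edges between distinct vertices, then $\Gamma(H)=S_n$.

\begin{lem}\label{lem:gamma}
The graph $\Gamma(H)$ is centered. In particular, $S_n$ is centered.
\end{lem}

\begin{proof}
Let $A$ and $B$ be non-empty and joined in $\Gamma(H)$, and let $D$ be a component of the complement of the subgraph on $A$. Then $N[D]$ contains $B$ and $A\setminus D$, so it suffices to find a universal vertex of $N[D]$. If $D$ is a single vertex, that vertex will do. Otherwise let $U\subseteq V$ be the union of the members of $D$.

Suppose that $E\in N[D]$ contains some $d\in D$, and that $d'\in D$ is not adjacent to $d$. Either of $E\subseteq d'$ and $E\perp d'$ would make $d$ adjacent to $d'$, so $E\supseteq d'$. As $D$ is co-connected, $E\supseteq U$. Call such an $E$ large. Any other $E\in N[D]$ is called small. It satisfies $E\subseteq d$ or $E\perp d$ for each $d\in D$, and its type is $\{d\in D:E\subseteq d\}$. Small sets of different types satisfy $E\perp E'$, since for some $d$ one lies in $d$ and the other is disjoint from and joined to $d$.

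If some non-empty type occurs, let $C$ be the union of all small sets of that type. Then $C$ is itself a small member of $N[D]$ of that type, and $C\subseteq U$. So $C$ is adjacent to every large and every small set.

If no non-empty type occurs, then every $E\in N[D]$ satisfies $E\supseteq U$ or $E\perp U$. As $N[D]$ is non-empty, $U\neq V$, and $U$ is the required vertex.
\end{proof}

\begin{prop}\label{prop:gamma}
If $H$ is co-connected and has at least two vertices, then every diagram $f$ on $\Gamma(H)$ has a cone.
\end{prop}

\begin{proof}
We use induction on the number of edges between distinct vertices of $H$. If there are none, then $\Gamma(H)$ is some $S_n$. Otherwise there is an edge $\{a,b\}$ for which
\[
B=N[\{a\}]\cup N[\{b\}]
\]
is a proper subset of $V$. For if not, ``equal or non-adjacent'' would be an equivalence relation, and the complement of $H$, being connected, would be complete.

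Let $H^-$ be $H$ without this edge. It is co-connected. Say that $E\subseteq V$ has type $a$ if it contains $a$ but not $b$, and type $b$ if it contains $b$ but not $a$. The graph $\Gamma(H^-)$ is obtained from $\Gamma(H)$ by deleting all edges between the two types. Call a clique of $\Gamma(H)$ \emph{bad} if it has members of both types, and \emph{good} otherwise. By induction, $f$ has a cone over $\Gamma(H^-)$. So it extends to a monotone map $\tilde f\colon\F\Sigma\to Q$, where $\Sigma$ is the simplicial complex
\[
\Sigma=\Gamma(H)\cup\bigl(\Gamma(H^-)*v\bigr).
\]

Two maps $\varphi,\psi$ from the vertices of $\Gamma(H)$ to those of $\Sigma$ are contiguous if $\varphi(\sigma)\cup\psi(\sigma)$ is a simplex for every clique $\sigma$. In that case $\tilde f\varphi$ and $\tilde f\psi$ are diagrams with the common upper bound $\sigma\mapsto\tilde f(\varphi(\sigma)\cup\psi(\sigma))$. By Lemma \ref{lem:gamma} and Proposition \ref{prop:transport}, it is enough to connect the inclusion $\Gamma(H)\to\Sigma$ to a constant map by a sequence of contiguities. We do so in three stages.

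Let $Z$ consist of the vertices $E$ with $E\subseteq B$ or $E\supseteq\{a,b\}$. We claim that every bad clique lies in $Z$. Such a clique contains sets $S\perp S'$ with $a\in S$ and $b\in S'$, and both lie in $B$. Let $E$ be another member. If $E\subseteq S$ or $E\perp S$, then $E\subseteq B$, and likewise for $S'$. Otherwise $E\supseteq S\cup S'$. This proves the claim. Consequently the inclusion is contiguous to the map that fixes $Z$ and sends every other vertex to $v$.

Next, for each $E\supseteq\{a,b\}$ in order of increasing cardinality, change the value at $E$ from $E$ to $E\cap B$. To see that each change is a contiguity, let $\sigma$ be a clique and consider the union of its images before and after. The members of $\sigma$ containing $\{a,b\}$ are nested, and the smaller ones are changed first, so their images form a chain. Any other member $E'$ of $\sigma\cap Z$ lies in $B$. For each $E''\in\sigma$ containing $\{a,b\}$, we have $E'\subseteq E''$ or $E'\perp E''$, and this relation persists when $E''$ is replaced by $E''\cap B$. So the union, apart from $v$, is a clique with no new members of type $a$ or $b$. If $v$ occurs, then $\sigma\not\subseteq Z$, so $\sigma$ is good, and so is this clique. Hence the union is a simplex of $\Sigma$.

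Now every value is $v$ or a subset of $B$. Since $B$ is a vertex of $\Gamma(H)$ of neither type, the map is contiguous to the constant map at $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:saturated}]
Let $f$ be a diagram on a centered graph $G$ with vertex set $V$. The empty graph is $S_0$, so we may assume that $G$ is non-empty, and also that it has no universal vertex. Let $\mathcal S$ be the family of non-empty $S\subseteq V$ with $N[S]\neq\varnothing$. It contains the singletons, is closed under passage to non-empty subsets, and does not contain $V$.

For $S\in\mathcal S$ choose a universal vertex $c(S)$ of $N[S]$, with $c(\{w\})=w$. Then $c$ is a map of graphs from the subgraph of $\Gamma(G)$ on $\mathcal S$ to $G$. Indeed, if $S\subseteq S'$, then $c(S')\in N[S]$, so it is adjacent to $c(S)$. If $S\perp S'$, then $S'\subseteq N[S]$, so $c(S)\in N[S']$, and it is adjacent to $c(S')$. Thus $fc$ is a diagram on this subgraph. The singletons span a copy of $G$, on which $fc$ is $f$.

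We extend $fc$ over the remaining vertices of $\Gamma(G)$ in order of increasing cardinality. Let $S\notin\mathcal S$ be non-empty. No non-empty $S'$ satisfies $S\perp S'$, and no proper superset of $S$ has been treated when we reach $S$. So the neighbors of $S$ already treated are its non-empty proper subsets. They span $\Gamma(G_S)$, where $G_S$ is the induced subgraph on $S$. This subgraph has at least two vertices. It is co-connected, since otherwise $S$ would be the union of two non-empty joined sets and $N[S]$ would be non-empty. Proposition \ref{prop:gamma} supplies the cone needed to extend over $S$.

The same argument for $S=V$ gives a cone on the resulting diagram on $\Gamma(G)$. Its restriction to the singletons is a cone on $f$.
\end{proof}

\section{Cofibrancy in categories}\label{sec:categories}

We can now prove the criterion stated in the introduction.

{
\renewcommand{\thethm}{\ref{thm:cone}}
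\begin{thm}
Let $L$ be a finite simplicial complex. The inclusion $\F L\hookrightarrow\F(L*v)$ is a Thomason cofibration if and only if $L$ is flag and centered.
\end{thm}
\addtocounter{thm}{-1}
}

\begin{proof}
Suppose that $L$ is flag and centered. If $L$ is empty, the inclusion is the generator for $n=0$. If $L$ is a point, it is a retract of the generator for $n=1$. So assume that $L$ has distinct vertices $a$ and $b$.

Form $L'$ by adding, for each non-empty clique $\sigma$ of $L$, a vertex $z_\sigma$ whose other neighbors are the vertices of $\sigma$. Then $L'$ is centered by Example \ref{ex:centered}, and $\sigma\cup\{z_\sigma\}$ is a maximal clique. Define a monotone retraction $\rho\colon\Fo L'\to\Fo L$ by $\rho(\tau)=\sigma$ if $z_\sigma\in\tau$, and $\rho(\tau)=\tau$ if $\tau$ is a clique of $L$. It preserves non-emptiness.

The small object argument gives a relative cell complex $\F L'\to Q$ with $Q$ saturated. By Theorem \ref{thm:saturated}, this inclusion has a cone $u$. For $q\in Q$, let $p(q)$ be the greatest element of $\F L'$ below $q$, or $\varnothing$ if there is none. For a non-empty clique $\sigma$ of $L$, maximality gives
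\[
\sigma\subseteq pu(\sigma)\subseteq pu(\sigma\cup\{z_\sigma\})=\sigma\cup\{z_\sigma\}.
\]
Taking $\sigma=\{a\}$ and $\sigma=\{b\}$ shows that $pu(\varnothing)=\varnothing$. So $\rho pu(\sigma)=\sigma$ for all $\sigma\in\Fo L$, and no value of $u$ lies in the sieve $\F L'$.

Define $s\colon\F(L*v)\to Q$ by $s(\sigma)=\sigma$ and $s(\sigma\cup\{v\})=u(\sigma)$. Define $r\colon Q\to\F(L*v)$ by $r=\rho$ on $\F L'$ and $r(q)=\rho p(q)\cup\{v\}$ elsewhere. These maps are monotone and $rs$ is the identity. They exhibit $\F L\to\F(L*v)$ as a retract of the cofibration $\F L'\to Q$.

Conversely, suppose that the inclusion is a cofibration, so that it is a retract under $\F L$ of a finite relative cell complex $\F L\to Q$. The section gives a monotone map $u\colon\Fo L\to Q$ with $u(\sigma)\geq\sigma$ for $\sigma\neq\varnothing$. The retraction shows that $u(\varnothing)$ lies above no element of $\F L$.

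Choose $Q$ with as few cells as possible admitting a map $u$ with these two properties. There is at least one cell. If $u(\varnothing)$ were not the apex of the last cell, then no value of $u$ would be, and $\pi u$ would contradict minimality. So $u$ takes values in the last cell. If $w_1,\dots,w_k$ are pairwise adjacent vertices of $L$, then the $u(\{w_i\})$ are pairwise bounded, and by \eqref{eq:union} they have an upper bound. The greatest element of $\F L$ below it contains all the $w_i$. Hence $L$ is flag.

Now let $A$ and $B$ be non-empty and joined, and let $G$ be the induced subgraph on $A\cup B$. Choose afresh a relative cell complex $\F L\to Q$, with as few cells as possible, admitting a monotone map $u\colon\Fo G\to Q$ with $u(\{w\})\geq\{w\}$ for all $w\in A\cup B$. Suppose that $Q$ has a cell. As before, $u(\varnothing)$ is the apex of the last one, and each $u(\{w\})$ is a non-empty clique of the corresponding $S_n$. The sets $\bigcup_{w\in A}u(\{w\})$ and $\bigcup_{w\in B}u(\{w\})$ are joined in $S_n$, so by Lemma \ref{lem:gamma} some vertex $t$ of $S_n$ is adjacent to all their members. Then
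\[
u'(\sigma)=\pi\Bigl(\{t\}\cup\bigcup_{w\in\sigma}u(\{w\})\Bigr)
\]
is a map of the same kind that avoids the last cell, a contradiction. Hence $Q=\F L$. Any vertex of the non-empty simplex $u(\varnothing)$ is then adjacent to all of $A\cup B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:objects}]
If $x$ is a vertex of $K$ with link $L$, then $\F(K\setminus x)\to\F K$ is a pushout of $\F L\to\F(L*x)$. So $\F K$ is cofibrant whenever the vertices can be deleted one at a time, each having a centered flag link when it is deleted. In (i), any order works by Example \ref{ex:centered}.

For (ii), suppose first that some vertex has degree at least $5$. Its link is a centered flag complex, and we delete it first. By connectedness, we can order the remaining deletions so that each vertex has already lost a neighbor. Its link is then a disjoint union of paths, which is flag and centered.

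If all degrees are at most $4$, then Euler's formula $\sum_x(6-\deg x)=6\chi$ shows that $K$ is a sphere with at most six vertices. It is therefore $\partial\Delta^3$, or the suspension of a cycle $Z$ of length $3$ or $4$.

In the latter case, let $c$ and $d$ be the poles. Let $x$ be a vertex of $Z$ with neighbors $a$ and $b$, and put $R=Z\setminus x$. Form a cycle $\widetilde Z$ of length $5$ or $6$ from a copy $R'$ of $R$, with ends $a'$ and $b'$, by adding a path $a',a'',x,b'',b'$. Erasing primes gives a map $\widetilde Z\to Z$. The poset $\F Z$ is cofibrant, since all links in $Z$ are discrete. Attach to it two cells $\Fo\widetilde Z$ along this map, indexed by $c$ and $d$.

Let $G$ be the graph whose maximal cliques are $\{x,p,q\}$ and $\{p,q,e_{pq}\}$, for $p\in\{a,b\}$ and $q\in\{c,d\}$, where the $e_{pq}$ are four new vertices. It is centered by Example \ref{ex:centered}. Attach a third cell $\Fo G$ along the following monotone map $f$.
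\begin{itemize}
\item A clique containing neither pole goes to the simplex of $Z$ obtained by substituting $e_{pq}\mapsto p$.
\item A clique containing the pole $q$ goes to the element of the cell indexed by $q$ obtained by deleting $q$ and substituting $p\mapsto p''$ and $e_{pq}\mapsto p'$.
\end{itemize}
The resulting poset $Q$ is cofibrant by Theorem \ref{thm:cone}.

Define $r\colon Q\to\F K$ as follows. On $\F Z$ it is the inclusion. On the cell indexed by $q$, it erases primes and adds $q$. On the third cell, it substitutes $e_{pq}\mapsto p$ and adds $x$. To define a section, send a simplex $\tau$ of $R$ to itself, and send $\tau\cup\{q\}$ to the copy $\tau'$ in the cell indexed by $q$. For $\sigma$ in the link of $x$, send $\sigma\cup\{x\}$ to the element $\sigma$ of the third cell, except that $\{x,p,q\}$ is sent to $\{p,q,e_{pq}\}$. This is monotone because $f(\{p,q,e_{pq}\})=\{p',p''\}$ contains $\{p'\}$. So $\F K$ is a retract of $Q$.

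Finally let $K=\partial\Delta^3$, and suppose that $s\colon\F K\to Q$ has a retraction $r$, where $Q$ is a cell complex with as few cells as possible. If $s$ misses the last apex, then $r\pi s(\sigma)\subseteq\sigma$ for all $\sigma$. Equality holds on vertices, and hence everywhere by monotonicity, contrary to minimality. So the apex is $s(\{w\})$ for a vertex $w$. The images of the three edges at $w$ are pairwise bounded, hence bounded by \eqref{eq:union}. Applying $r$ produces a simplex of $K$ with four vertices, which is absurd.
\end{proof}

The construction for the octahedron gets around a link that is not centered by inserting extra copies of its edges in advance. We close by showing that no such device works for all flag links.

\begin{prop}\label{prop:nine}
Let $Z_1$ and $Z_2$ be disjoint $4$-cycles, and let $\Delta$ be the full simplex on their eight vertices. Let $K$ be obtained from $\Delta$ by attaching a cone with apex $x$ on the flag subcomplex $Z_1*Z_2$. Then $\F K$ is not Thomason cofibrant.
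\end{prop}

\begin{proof}
Given a cell complex $Q$ and a monotone map $r\colon Q\to\F K$, define a weak section to be a pair of monotone maps
\[
s\colon\F\Delta\to Q,\qquad u\colon\Fo Z_1\times\Fo Z_2\to Q
\]
such that $rs(\sigma)=\sigma$ and $ru(\alpha,\beta)=\{x\}\cup\alpha\cup\beta$, and such that $u(\alpha,\beta)$ lies above $s(\alpha)$ and above $s(\beta)$ whenever these are defined. A section of $r$ yields a weak section. So if $\F K$ is cofibrant, we may choose $Q$, $r$, and a weak section with $Q$ having as few cells as possible. Let $v$ be the last apex. As $v$ is minimal and $s$ and $u$ are injective, there are three cases.

Suppose that $v$ is a value of neither map. Then $r\pi s$ and $r\pi u$ are bounded above by $rs$ and $ru$. They therefore agree with these on minimal elements, and then everywhere, by monotonicity and the inequalities relating $u$ to $s$. So $(\pi s,\pi u)$ is a weak section with fewer cells, a contradiction.

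Suppose that $v=u(\varnothing,\varnothing)$. Then $r(v)=\{x\}$, so $s$ misses $v$. The union of the cliques $u(\alpha,\varnothing)$ and the union of the cliques $u(\varnothing,\beta)$ are non-empty and joined in $S_n$. By Lemma \ref{lem:gamma}, choose a vertex $t$ adjacent to all their members, and put
\[
u'(\alpha,\beta)=\{t\}\cup u(\alpha,\varnothing)\cup u(\varnothing,\beta).
\]
Then $ru'(\alpha,\beta)\supseteq\{x\}\cup\alpha\cup\beta$. Equality holds when $\alpha$ and $\beta$ are edges, since the right side is then a maximal simplex of $K$. It holds in general because every simplex of a $4$-cycle, including the empty one, is an intersection of edges. So $(s,u')$ is a weak section missing $v$, and the first case applies.

Suppose finally that $v=s(\{w\})$, say with $w\in Z_1$. Let $a$ and $b$ be the two neighbors of $w$ in $Z_1$. The elements $s(\{w,a\})$, $s(\{w,b\})$, and $u(\{w\},\varnothing)$ lie in the last cell. They are pairwise bounded by $s(\{w,a,b\})$, $u(\{w,a\},\varnothing)$, and $u(\{w,b\},\varnothing)$. By \eqref{eq:union} they have an upper bound, whose image under $r$ contains $\{x,w,a,b\}$. But this is not a simplex of $K$, since $a$ and $b$ are not adjacent in $Z_1$.
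\end{proof}

\begin{thebibliography}{HORR24}

\bibitem[BM12]{BM12}
J.~A. Barmak and E.~G. Minian.
\newblock Strong homotopy types, nerves and collapses.
\newblock \emph{Discrete Comput. Geom.}, 47:301--328, 2012.

\bibitem[BMO$^+$15]{BMO15}
A.~M. Bohmann, K.~Mazur, A.~M. Osorno, V.~Ozornova, K.~Ponto, and C.~Yarnall.
\newblock A model structure on $G\mathcal{C}at$.
\newblock In \emph{Women in Topology: Collaborations in Homotopy Theory}, Contemp. Math. 641. Amer. Math. Soc., 2015.

\bibitem[BP16]{BP16}
R.~Bruckner and C.~Pegel.
\newblock Cofibrant objects in the Thomason model structure.
\newblock arXiv:1603.05448, 2016.

\bibitem[CD06]{CD06}
M.~Carr and S.~L. Devadoss.
\newblock Coxeter complexes and graph-associahedra.
\newblock \emph{Topology Appl.}, 153:2155--2168, 2006.

\bibitem[HORR24]{HORR}
P.~Hackney, V.~Ozornova, E.~Riehl, and M.~Rovelli.
\newblock Pushouts of Dwyer maps are $(\infty,1)$-categorical.
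\newblock \emph{Algebr. Geom. Topol.}, 24, 2024.

\bibitem[Mat17]{Mat17}
T.~Matsushita.
\newblock Box complexes and homotopy theory of graphs.
\newblock \emph{Homology Homotopy Appl.}, 19(2), 2017.

\bibitem[Min25]{Min25}
E.~Minichiello.
\newblock Thomason-type model structures on simplicial complexes and graphs.
\newblock arXiv:2508.08195, 2025.

\bibitem[MSZ17]{MSZ17}
J.~P. May, M.~Stephan, and I.~Zakharevich.
\newblock The homotopy theory of equivariant posets.
\newblock \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.}, 58, 2017. arXiv:1601.02521.

\bibitem[Rap10]{Rap10}
G.~Raptis.
\newblock Homotopy theory of posets.
\newblock \emph{Homology Homotopy Appl.}, 12(2):211--230, 2010.

\bibitem[Tho80]{Tho80}
R.~W. Thomason.
\newblock Cat as a closed model category.
\newblock \emph{Cahiers Topologie G\'eom. Diff\'erentielle}, 21(3):305--324, 1980.

\end{thebibliography}

\end{document}
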